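\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sPf}{\operatorname{sPf}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\BC}{\mathbb C}

\begin{document}
\title{Holographic algorithms without a separating curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holographic algorithms evaluate certain exponentially long sums attached to planar graphs in polynomial time. Landsberg, Morton and Norine showed that such a sum is an explicit multiple of the Pfaffian of a matrix with one row for each edge, provided the edges are suitably ordered. We give a short, self-contained proof of their theorem. Instead of reading the order off a closed curve and then comparing the signs of sub-Pfaffians, we merge vertices of the same type until each component has only two. The Grassmann--Pl\"ucker identities survive each merge, and on two vertices the order is evident. The argument treats symmetric and non-symmetric signatures together.
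\end{abstract}
\maketitle

\section{Introduction}

L.~Valiant's \emph{holographic algorithms} \cite{Val} solve a range of planar counting problems by reducing them to weighted counts of perfect matchings. J.~Cai and V.~Choudhary \cite{CC} recast them as tensor contractions. A problem is encoded by a bipartite graph $\Gamma=(V,U,E)$ with a tensor at each vertex, and its answer is the pairing of the product $G$ of the tensors on $V$ with the product $R$ of those on $U$. J.M.~Landsberg, J.~Morton and S.~Norine \cite{LMN} proved that if $\Gamma$ is planar and the local tensors satisfy the Grassmann--Pl\"ucker identities with complementary indexing, then
\begin{equation}\label{eq:main}
\langle G,R\rangle=\alpha\beta\,\Pf(\tilde z+y).
\end{equation}
Here the constants $\alpha,\beta$ and the $|E|\times|E|$ matrices $z,y$ are read off from $G$ and $R$, and the tilde denotes a checkerboard change of signs.

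The formula requires a \emph{valid} order of the edges, and the difficulty is to produce one. In \cite{LMN} the order comes from a closed curve, obtained from a non-crossing Eulerian tour of the dual graph. Each local tensor is converted to a matrix, the rows of these matrices are interleaved along the curve, and a count of crossings shows that no sub-Pfaffian changes sign. Non-symmetric tensors are discussed separately. Morton \cite{Mor} gave a second proof, in which the curve is built from a spanning tree and the local matrices are again interleaved along it.

In this article we prove \eqref{eq:main} by a single local move. If two consecutive edges at a vertex lead to different neighbors, merge those neighbors and multiply their tensors. This changes neither $G$ nor $R$, and the new tensor still satisfies the identities. When no move remains, each component consists of two vertices joined by parallel edges, and the order in which these edges are drawn is valid. Since we carry the identities along and form matrices only at the end, no matrix is ever permuted. The curve, the crossing numbers and the auxiliary edge orders of \cite{LMN} all drop out. Beyond elementary linear algebra, we use only Euler's formula and the fact that contracting an edge of a plane graph gives a plane graph.

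The three algebraic lemmas we need are known, and we prove each in a few lines. Lemma \ref{lem:pf} and the dihedral symmetry in Lemma \ref{lem:closure} appear in work of S.~Bravyi \cite{Bra}, who evaluates such networks by contracting edges with Gaussian integrals. See also \cite{CG} for the parity statement, and \cite{CMPV} for closure of the identities under products. Lemma \ref{lem:pair} is J.~Stembridge's formula for the Pfaffian of a sum \cite{Ste}, in the form given to it in \cite{LMN}, and we use the standard proof by exterior algebra. Our merges are close in spirit to the edges of Morton's spanning tree, and circular orders of the same kind are studied by R.~Cori and G.~Hetyei \cite{CH}. What we add is the observation that merging vertices, while keeping track only of the identities, constructs the order and proves it valid in the same step.

\section{Counting problems as pairings}

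A \emph{signature} on a finite set $A$ is a complex-valued function on the subsets of $A$. It lists the coordinates of a tensor in $\bigotimes_{e\in A}\BC^2$, a subset recording which indices equal $1$. For signatures $f,g$ on disjoint sets $A,B$, put
\[
(f\otimes g)(I)=f(I\cap A)\,g(I\cap B),\qquad I\subseteq A\cup B.
\]
This product involves no ordering and no signs.

Let $\Gamma=(V,U,E)$ be a bipartite graph with $n$ edges. We allow parallel edges and discard isolated vertices, which contribute only scalar factors. Each vertex $v$ carries a signature $f_v$ on the set of its edges. The vertices in $V$ are \emph{generators} and those in $U$ are \emph{recognizers}. Set
\[
G=\bigotimes_{v\in V}f_v,\qquad R=\bigotimes_{v\in U}f_v,\qquad
\langle G,R\rangle=\sum_{I\subseteq E}G(I)R(I).
\]
For a satisfiability problem, the generators are the variables and the recognizers are the clauses. The signature of a variable is the indicator that all its edges agree, and that of a clause is its truth table. Then $\langle G,R\rangle$ counts the satisfying assignments.

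Changing basis on the generator side of an edge, and dually on the recognizer side, preserves $\langle G,R\rangle$. We assume that any such change has already been made.

\section{Local conditions and their symmetries}

Write $\sd$ for symmetric difference, and abbreviate $I\sd\{p\}$ to $I\sd p$.

\begin{definition}
A signature $f$ on $A$ is \emph{pure} for a linear order on $A$ if it satisfies the Grassmann--Pl\"ucker (or matchgate) identities: for all $I,J\subseteq A$, with $I\sd J=\{p_1<\dots<p_l\}$,
\begin{equation}\label{eq:gp}
S_f(I,J):=\sum_{k=1}^{l}(-1)^k f(I\sd p_k)\,f(J\sd p_k)=0.
\end{equation}
\end{definition}

For a skew-symmetric matrix $z$ indexed by $A$, let $z_I$ be its principal submatrix on $I$. The Pfaffians are determined by $\Pf(z_\emptyset)=1$ and the row expansion
\begin{equation}\label{eq:rec}
\Pf(z_I)=\sum_{k=2}^{l}(-1)^k z_{p_1p_k}\Pf(z_{I\setminus\{p_1,p_k\}}),
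\qquad I=\{p_1<\dots<p_l\}.
\end{equation}
They vanish when $|I|$ is odd. If $f(K)\ne0$, the \emph{matrix of $f$ at $K$} is the skew-symmetric matrix with entries $f(K\sd\{i,j\})/f(K)$ for $i<j$.

\begin{lemma}\label{lem:pf}
Let $f$ be pure, let $f(K)\neq0$, and let $z$ be the matrix of $f$ at $K$. Then $f(K\sd I)=f(K)\Pf(z_I)$ for all $I$. In particular, $f(I)f(J)=0$ whenever $|I\sd J|$ is odd.
\end{lemma}

\begin{proof}
Put $g(I)=f(K\sd I)/f(K)$. Then $g(\emptyset)=1$, and $g$ is pure because $(K\sd I)\sd(K\sd J)=I\sd J$. For nonempty $I=\{p_1<\dots<p_l\}$, the identity $S_g(\{p_1\},I\setminus\{p_1\})=0$ reads
\[
g(I)=\sum_{k=2}^{l}(-1)^k z_{p_1p_k}\,g(I\setminus\{p_1,p_k\}),
\]
which is \eqref{eq:rec}. For the last assertion, if $f(I)\ne0$ take $K=I$ to get $f(J)=f(I)\Pf(z_{I\sd J})=0$.
\end{proof}

\begin{lemma}\label{lem:closure}
A pure signature stays pure when its order is reversed or cyclically rotated. If $f,g$ are pure on disjoint ordered sets $A,B$, then $f\otimes g$ is pure for the order ``$A$ followed by $B$''.
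\end{lemma}

\begin{proof}
If $l$ is odd, every term of \eqref{eq:gp} vanishes by Lemma \ref{lem:pf}, whatever the order. If $l$ is even, the signs alternate around the circle $p_1,\dots,p_l$, so a reversal or rotation multiplies the sum by $\pm1$. For the product, write $I_A=I\cap A$, and so on. Splitting the sum according to whether $p_k$ lies in $A$ or in $B$ gives
\[
S_{f\otimes g}(I,J)=S_f(I_A,J_A)\,g(I_B)g(J_B)\pm f(I_A)f(J_A)\,S_g(I_B,J_B)=0.\qedhere
\]
\end{proof}

Thus in a plane graph it makes sense to call $f_v$ \emph{pure in clockwise order}, without naming a first edge. A symmetric signature that is pure for one order is pure for every order, so symmetric signatures are included.

\section{The Pfaffian formula}

\subsection{Complementary indexing and valid orders}
Write $I^c=E\setminus I$. A \emph{complementary indexing} is a set $K\subseteq E$ such that
\[
\alpha:=G(K)\neq0\qquad\text{and}\qquad\beta:=R(K^c)\ne0.
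\]
The standard indexing of \cite{LMN} is $K=\emptyset$, and the others are obtained from it by interchanging $0$ and $1$ on the edges in $K$. Fix such a $K$.

\begin{definition}
An order on $E$ is \emph{valid} if there are skew-symmetric matrices $z,y$ such that, for all $I\subseteq E$,
\begin{equation}\label{eq:valid}
G(K\sd I)=\alpha\Pf(z_I),\qquad R(K\sd I)=\beta\Pf(y_{I^c}).
\end{equation}
\end{definition}

In the notation of \cite{LMN}, this says that $G=\alpha\sPf(z)$ and $R=\beta\sPf^\vee(y)$. Note that $K\sd I=K^c\sd I^c$. Taking $|I|=2$ or $|I^c|=2$ in \eqref{eq:valid} shows that $z$ must be the matrix of $G$ at $K$, and $y$ the matrix of $R$ at $K^c$. By Lemma \ref{lem:pf}, \emph{any order for which both $G$ and $R$ are pure is valid}.

\subsection{Evaluating the pairing}
Number the edges $1,\dots,n$ in the given order, and set $\tilde z_{ij}=(-1)^{i+j+1}z_{ij}$.

\begin{lemma}\label{lem:pair}
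For skew-symmetric $n\times n$ matrices $z,y$,
\[
\sum_{I}\Pf(z_I)\Pf(y_{I^c})=\Pf(\tilde z+y).
\]
\end{lemma}

\begin{proof}
In the exterior algebra on $\theta_1,\dots,\theta_n$, let $\theta_I$ be the increasing product of the $\theta_i$ with $i\in I$. Then
\[
\Phi(z):=\prod_{i<j}(1+z_{ij}\theta_i\theta_j)=\sum_I\Pf(z_I)\,\theta_I.
\]
Indeed, the factors commute, and sorting the contributions to $\theta_I$ by the factor that supplies $\theta_{p_1}$ gives \eqref{eq:rec}. Since $(\theta_i\theta_j)^2=0$, we have $\Phi(\tilde z+y)=\Phi(\tilde z)\Phi(y)$.

Now compare coefficients of $\theta_1\cdots\theta_n$. For $I=\{p_1<\dots<p_{2m}\}$, the product $\theta_I\theta_{I^c}$ is $\theta_1\cdots\theta_n$ times $(-1)^{\sum(p_k-k)}=(-1)^{m+\sum p_k}$. Each monomial of $\Pf(\tilde z_I)$ has $m$ factors and uses each $p_k$ once, so $\Pf(\tilde z_I)=(-1)^{m+\sum p_k}\Pf(z_I)$. The two signs cancel.
\end{proof}

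In \S\ref{sec:order} we find an order making both $G$ and $R$ pure when $\Gamma$ is planar. This yields the main result of \cite{LMN}, namely Theorem 4.2.3 of the arXiv version together with its extension to non-symmetric signatures in the last appendix there.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a bipartite graph with signatures $f_v$ and a complementary indexing $K$.
\begin{enumerate}
\item For every valid order, $\langle G,R\rangle=\alpha\beta\Pf(\tilde z+y)$, where $z$ is the matrix of $G$ at $K$ and $y$ is the matrix of $R$ at $K^c$.
\item If $\Gamma$ is a plane graph and every $f_v$ is pure in clockwise order, then a valid order exists, and $\langle G,R\rangle$ can be computed with $O(n^3)$ arithmetic operations.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), substitute \eqref{eq:valid} into $\langle G,R\rangle=\sum_IG(K\sd I)R(K\sd I)$ and apply Lemma \ref{lem:pair}.

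For (2), Proposition \ref{prop:merge} below supplies a valid order in $O(n^2)$ steps. The constants $\alpha,\beta$ are products of one value of each local signature. Each of the $O(n^2)$ entries of $z$ and $y$ is, up to sign, a ratio involving at most two local signatures, since the other factors cancel. Gaussian elimination evaluates the Pfaffian in $O(n^3)$ operations.
\end{proof}

\section{Edge ordering by merging vertices}\label{sec:order}

\begin{proposition}\label{prop:merge}
Let $\Gamma$ be a plane bipartite graph in which every $f_v$ is pure in clockwise order. Then there is an order on $E$ for which both $G$ and $R$ are pure. It can be found from the plane graph alone in $O(n^2)$ steps.
\end{proposition}

\begin{proof}
We use induction on the number of vertices.

Suppose some vertex $w$ has two distinct neighbors. Then there are edges $e=wu$ and $e'=wu'$, with $u\ne u'$, such that $e'$ immediately follows $e$ clockwise around $w$. Draw an arc from $u$ to $u'$ alongside $e$ and $e'$, through the corner between them, and contract it (Figure \ref{fig:merge}). Since $u$ and $u'$ are of the same type, the result is a plane bipartite graph with the same edge set and one vertex fewer. Give the merged vertex the signature $f_u\otimes f_{u'}$, which leaves $G$ and $R$ unchanged. The clockwise list of edges at this vertex is the list at $u$, rotated to begin with $e$, followed by the list at $u'$, rotated to end with $e'$. Its signature is therefore pure by Lemma \ref{lem:closure}. No other list changes, so the induction hypothesis applies.

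Otherwise each component consists of one generator and one recognizer, joined by some number $d$ of parallel edges. Their clockwise lists are reverse to each other, up to rotation. (By Euler's formula the component has $d$ faces. Their lengths are even and sum to $2d$, so each face is a digon.) By Lemma \ref{lem:closure}, both signatures are pure for the clockwise list at the generator. Concatenate these lists over the components. By the same lemma, $G$ and $R$ are pure for the resulting order.

There are fewer than $2n$ merges, and each is found and performed on the edge lists in $O(n)$ steps.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[gen/.style={circle,draw,minimum size=7mm,inner sep=0pt},
                    rec/.style={rectangle,draw,minimum size=5mm,inner sep=0pt}]
\node[rec] (w) at (0,0) {$w$};
\node[gen] (u) at (-1,1.5) {$u$};
\node[gen] (v) at (1,1.5) {$u'$};
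\draw (w) -- node[left] {$e$} (u);
\draw (w) -- node[right] {$e'$} (v);
\draw[dashed] (u) to[bend right=30] (v);
\draw (u) -- (-2,1.6) node[left] {$a$};
\draw (u) -- (-1.2,2.4) node[above] {$b$};
\draw (v) -- (1.2,2.4) node[above] {$c$};
\draw (v) -- (2,1.6) node[right] {$d$};
\draw[->] (3,1) -- (4,1);
\node[rec] (W) at (6,0) {$w$};
\node[gen] (M) at (6,1.5) {};
\draw (W) to[bend left=30] node[left] {$e$} (M);
\draw (W) to[bend right=30] node[right] {$e'$} (M);
\draw (M) -- (5,1.6) node[left] {$a$};
\draw (M) -- (5.6,2.4) node[above] {$b$};
\draw (M) -- (6.4,2.4) node[above] {$c$};
\draw (M) -- (7,1.6) node[right] {$d$};
\end{tikzpicture}
\caption{A merge turns the lists $(e,a,b)$ and $(c,d,e')$ into $(e,a,b,c,d,e')$.}
\label{fig:merge}
\end{figure}

This completes the proof of Theorem \ref{thm:main}.

\begin{example}
Take variables $x_1,x_2,x_3$ in a row, with one not-all-equal clause above them and another below. Let $a_i$ and $b_i$ be the upper and lower edges at $x_i$. Merging the three variables gives the cyclic list $(a_1,a_2,a_3,b_3,b_2,b_1)$, and merging the two clauses gives its reverse. Number the edges $1,\dots,6$ in the first order.

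After the Hadamard change of basis, all signatures are pure and vanish on odd sets. A variable takes the value $2$ on even sets. A clause takes the value $\frac34$ on $\emptyset$ and $-\frac14$ on pairs. With $K=E$ we get $\alpha=8$ and $\beta=\frac9{16}$. The nonzero entries above the diagonal are $\tilde z_{16}=\tilde z_{25}=\tilde z_{34}=1$, and $y_{ij}=-\frac13$ when $i,j$ both lie in $\{1,2,3\}$ or both in $\{4,5,6\}$. Hence $\Pf(\tilde z+y)=1+3\cdot\frac19=\frac43$, and there are $8\cdot\frac9{16}\cdot\frac43=6$ satisfying assignments.
\end{example}

\begin{remark}
The same induction recovers the particular orders used in \cite{LMN,Mor}. Let $C$ be a simple closed curve that separates $V$ from $U$ and crosses each edge once. If two edges consecutive along $C$ end at different generators, merge these along an arc that follows the two edges and runs just beside $C$ between them. Do likewise for recognizers. The new list is again a concatenation of rotations of the old ones, and $C$ is undisturbed. The process ends with two vertices whose edges cross $C$ in their cyclic order, so the order along $C$ is valid.
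\end{remark}

\begin{thebibliography}{9}

\bibitem{Bra} S.~Bravyi, \emph{Contraction of matchgate tensor networks on non-planar graphs}, arXiv:0801.2989.

\bibitem{CC} J.-Y.~Cai and V.~Choudhary, \emph{Valiant's Holant Theorem and matchgate tensors}, Theoret. Comput. Sci. \textbf{384} (2007), 22--32.

\bibitem{CG} J.-Y.~Cai and A.~Gorenstein, \emph{Matchgates revisited}, Theory Comput. \textbf{10} (2014), 167--197.

\bibitem{CMPV} T.~Carette, E.~Moutot, T.~Perez and R.~Vilmart, \emph{Compositionality of planar perfect matchings}, arXiv:2302.08767.

\bibitem{CH} R.~Cori and G.~Hetyei, \emph{Spanning hypertrees, vertex tours and meanders}, arXiv:2110.00176.

\bibitem{LMN} J.M.~Landsberg, J.~Morton and S.~Norine, \emph{Holographic algorithms without matchgates}, Linear Algebra Appl. \textbf{438} (2013), 782--795; arXiv:0904.0471.

\bibitem{Mor} J.~Morton, \emph{Pfaffian circuits}, arXiv:1101.0129.

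\bibitem{Ste} J.R.~Stembridge, \emph{Nonintersecting paths, Pfaffians, and plane partitions}, Adv. Math. \textbf{83} (1990), 96--131.

\bibitem{Val} L.G.~Valiant, \emph{Holographic algorithms}, SIAM J. Comput. \textbf{37} (2008), 1565--1594.

\end{thebibliography}

\section{Appendix: Non-complementary indexing}

Proposition \ref{prop:merge} assumes nothing about parity or about which coordinates are nonzero. It therefore also applies when no complementary indexing exists, at the cost of a larger matrix. Morton \cite{Mor} treats this situation by adding at most two rows per gate. The following version duplicates edges instead. It is not needed for Theorem \ref{thm:main}.

\begin{theorem}
Let $\Gamma$ be a plane bipartite graph in which every $f_v$ is pure in clockwise order. Choose any $K,L\subseteq E$ with $\alpha=G(K)\ne0$ and $\beta=R(L)\ne0$, and put $D=(K\sd L)^c$. Then $\langle G,R\rangle$ is $\alpha\beta$ times the Pfaffian of an explicit matrix of size $n+|D|\le 2n$.
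\end{theorem}

\begin{proof}
Order $E$ by Proposition \ref{prop:merge}. Let $z$ be the matrix of $G$ at $K$, and $y$ the matrix of $R$ at $L$. By Lemma \ref{lem:pf},
\[
\langle G,R\rangle=\alpha\beta\sum_{I\subseteq E}\Pf(z_I)\Pf(y_{I\sd D^c}).
\]
Enlarge $E$ to an ordered set $F$ by inserting a new index $d'$ immediately after each $d\in D$. Let $Z$ be $z$ padded with zeros. To obtain $Y$ from $y$, first move row and column $d$ to position $d'$ for every $d\in D$. Then fill the vacated rows and columns with zeros, except that $Y_{dd'}=-Y_{d'd}=1$.

We have $\Pf(Z_I)=\Pf(z_I)$ if $I\subseteq E$, and $\Pf(Z_I)=0$ otherwise. Fix $I\subseteq E$. For $d\in D\setminus I$, the only nonzero entry in row $d$ of $Y_{F\setminus I}$ is the $1$ in the adjacent column $d'$. Deleting the indices $d,d'$ therefore does not change the Pfaffian. After these deletions, the remaining indices are the $d'$ with $d\in D\cap I$ and the elements of $D^c\setminus I$. They carry a copy of $y_{I\sd D^c}$ in its original order, so $\Pf(Y_{F\setminus I})=\Pf(y_{I\sd D^c})$. Lemma \ref{lem:pair}, applied on $F$, now gives $\langle G,R\rangle=\alpha\beta\Pf(\tilde Z+Y)$.
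\end{proof}

\end{document}
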